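\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Enumeration of Self-Dual Codes of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula for the exact number of inequivalent binary
self-dual codes of any length. We do the same for doubly even codes, for
codes of minimum weight $2$, $4$ and at least $6$, and for ternary,
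quaternary Hermitian and quaternary additive self-dual codes.
\end{abstract}

{\small
\noindent
{\it Key words and phrases:} self-dual code, automorphism, mass formula,
Gauss sum\\
{\it 2020 Mathematics Subject Classification:}
Primary: 94B05; Secondary: 05A15
}

\section{Introduction}

Self-dual codes have been classified one length at a time for more than
fifty years (see~\cite{RS}), and the first thing that each classification
reports is the number of inequivalent codes. In this paper that number is
determined for all lengths at once.

Unless another field is named, codes are binary and linear. A code $C$ is
{\em self-orthogonal} if $C\subset C^\perp$, {\em self-dual} if
$C=C^\perp$, and {\em doubly even} if $4$ divides all its weights.
Equivalence means equivalence under the symmetric group $S_n$, and
$\Aut(C)$ is the stabilizer of $C$. We identify a vector with its support.

Harada and Munemasa~\cite{HM36} showed that there are $519492$ inequivalent
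self-dual codes of length $36$, and sorted them by minimum weight. Lengths
$38$ and $40$ were completed in~\cite{BB,BHM,BDM}. These counts were made by
constructing a code in each class. Since there are $2^{n^2/8+O(n\log n)}$
classes, this cannot be carried much further, and to our knowledge no exact
count is known beyond length $40$. For general $n$, Hou~\cite{HouA} found the
number asymptotically. It is also a coefficient of the Molien series of a
Clifford group of order $2^{\Theta(n^2)}$~\cite{NRS}.

For a partition $\kappa$, let $|\kappa|$ be its size, $l(\kappa)$ its number
of parts, and $z(\kappa)$ the order of the centralizer of a permutation of
cycle type $\kappa$. A {\em type} of length $n$ is a quadruple of partitions
$\nu=(\nu^0,\nu^1,\nu^2,\nu^3)$ with $|\nu^0|+4t(\nu)=n$, where
$t(\nu)=|\nu^1|+|\nu^2|+|\nu^3|$. Put
\[
w(\nu)=\frac{1}{6^{l(\nu^1)}\,2^{l(\nu^2)}\,3^{l(\nu^3)}\,
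z(\nu^0)z(\nu^1)z(\nu^2)z(\nu^3)}.
\]

\begin{thm}\label{thm:main}
For even $n>0$, let $N(\nu)$ and $N_\II(\nu)$ be given by the explicit
formula (\ref{eq:N}). Summing over types of length $n$, put
\[
h(n)=\sum_{t(\nu)=0}w(\nu)N(\nu),\qquad
h^*(n)=\sum_{\nu}(-1)^{l(\nu^1)+l(\nu^2)+l(\nu^3)}w(\nu)N(\nu),
\]
and let $h(0)=h^*(0)=1$.
\begin{itemize}
\item[\rm(i)] There are exactly $h(n)$ inequivalent self-dual codes of length
$n$. The minimum weight is $2$ for $h(n-2)$ of them, at least $6$ for
$\sum_{i=0}^{n/2}(-1)^ih^*(n-2i)$ of them, and $4$ for the rest.
\item[\rm(ii)] If $8\mid n$ and $N$ is replaced by $N_\II$, then $h(n)$
becomes the number of inequivalent doubly even self-dual codes of length $n$,
and $h^*(n)$ becomes the number of those with minimum weight at least $8$.
\item[\rm(iii)] All these numbers can be computed in $e^{O(\sqrt n)}$ bit
operations.
\end{itemize}
\end{thm}

The theorem counts codes without constructing them, and it does not separate
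the minimum weights above $4$. Its analogues for ternary and quaternary codes
are in Section~\ref{sec:further}.

Burnside's lemma was applied to linear codes by Slepian~\cite{Slepian}, and
to self-orthogonal codes of moderate dimension by Hou~\cite{HouB}. To apply
it here we need a mass formula for the self-dual codes fixed by an arbitrary
permutation. This is Theorem~\ref{thm:fix}, the main step of the paper.
Special cases are known: permutations of odd order are handled by the
decomposition in~\cite{Huffman,LS}, involutions without fixed points
in~\cite{Gaborit}, and single cycles in~\cite{ST}. The difficulty in general
is the interaction of cycles whose lengths contain different powers of $2$.
The numbers in question are values of permutation characters of finite
classical groups, and so lie in principle within the theory of Green
functions, but we know of no earlier formula in terms of the cycle type.

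Our proof is elementary. It borrows from the theory of local densities the
use of Gauss sums~\cite{SH} and the link with counting
overlattices~\cite{CY}. It also uses the observation that the successive
coranks of a random matrix over a local ring form a Markov
chain~\cite{Evans}.

\section{Preliminaries}

We write $[P]=1$ if the statement $P$ holds, and $[P]=0$ otherwise.

\subsection{Three finite sums}

Let $q$ be an integer with $|q|\ge2$. A {\em shape} is a nonincreasing
sequence $k=(k_0,k_1,\ldots)$ of integers which is eventually zero. The shape
of a finite module over a discrete valuation ring has as its $j$-th term the
number of cyclic summands of length greater than $j$. For shapes $m\le k$
(termwise) put
\[
\langle k,m\rangle_q=\prod_{j\ge0}q^{m_{j+1}(k_j-m_j)}
\gauss{k_j-m_{j+1}}{m_j-m_{j+1}}_q,
\]
where the last factor is a Gaussian binomial coefficient. For a sequence
$\lambda=(\lambda_0,\lambda_1,\ldots)$ of positive integers define
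\begin{gather*}
\sL(k;q)=\sum_{m\le k}\langle k,m\rangle_q,\qquad
\sU(k;q)=\sum_{m\le k}(-1)^{m_0+m_1+\cdots}\langle k,m\rangle_{-q},\\
\sS(k,\lambda;q)=\sum_{m\le k}\langle k,m\rangle_q
\prod_{j\ge0}\lambda_j^{m_j}q^{m_j(m_j-1)/2}.
\end{gather*}
By Birkhoff's formula, a module of shape $k$ over a discrete valuation ring
with residue field $\FF_q$ has $\langle k,m\rangle_q$ submodules of shape $m$
(see~\cite{Butler} and~\cite[Chapter II]{Mac}). So it has $\sL(k;q)$
submodules in all.

Write $(X)_i=\prod_{a=0}^{i-1}(X-q^a)$. We shall use the standard identity
\begin{equation}\label{eq:Newton}
X^a=\sum_i\gauss{a}{i}_q(X)_i.
\end{equation}

\begin{lem}\label{lem:chain}
Let $k$ be a shape with $k_J=0$. For each $j$, let $\cT^{(j)}$ be the linear
map on polynomials which sends $(X)_i$ to $\rho_j(i)X^{-i}(X)_i$, where
$\rho_j(0)=1$. When
\[
\cT^{(0)}X^{k_0}\,\cT^{(1)}X^{k_1}\cdots\cT^{(J)}X^{k_J}
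\]
is evaluated from the right, each map is applied to a polynomial. The result
tends to $\sum_{m\le k}\langle k,m\rangle_q\prod_j\rho_j(m_j)$ as
$|X|\to\infty$.
\end{lem}
\begin{proof}
Replacing $X$ by $X/q^i$ in (\ref{eq:Newton}) gives, for $i\le a$,
\[
X^{a-i}(X)_i=\sum_{b=i}^{a}q^{i(a-b)}\gauss{a-i}{b-i}_q(X)_b.
\]
Apply this with $(a,b,i)=(k_j,m_j,m_{j+1})$ for $j=J-1,\ldots,0$, and note
that $X^{-m_0}(X)_{m_0}\to1$.
\end{proof}

Let $\cT_a$ be the map of this kind with $\rho(i)=a^iq^{i(i-1)/2}$. In the
next lemma $R$ is a uniformly random $r\times r$ matrix of the stated kind,
$r'$ is its corank, $X=q^r$ and $X'=q^{r'}$.

\begin{lem}\label{lem:moment}
\begin{itemize}
\item[\rm(i)] For alternating matrices over $\FF_q$,
$\EE\,(X')_i=\cT_q(X)_i$.
\item[\rm(ii)] For symmetric matrices over $\FF_q$, let $\theta(R)$ depend
only on the isometry class of $R$ modulo its radical. If
$\EE(\theta(R)X'^a)=X^{-a}$ for all $r\ge0$, then
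\[
\EE\bigl(\theta(R)X'^a(X')_i\bigr)=X^{-a}\,\cT_{q^{2a}}(X)_i.
\]
The hypothesis holds for $\theta=1$, $a=0$. If $q=2$, it also holds for
$\theta(R)=(-1)^{r-r'}$, $a=1$.
\item[\rm(iii)] For Hermitian matrices over $\FF_{Q^2}$ and $q=-Q$,
$\EE\,(X')_i=(-1)^iX^{-i}(X)_i$.
\end{itemize}
\end{lem}
\begin{proof}
Both sides of each identity vanish if $i>r$, so let $i\le r$. In (i) and
(ii), $(X')_i$ counts the independent $i$-tuples in the kernel of $R$. Each
of the $(X)_i$ independent tuples in $\FF_q^r$ lies in the kernel with
probability $X^{-i}q^{i(i+1)/2}$ in case (i), and $X^{-i}q^{i(i-1)/2}$ in
case (ii). This proves (i). In (ii), given this event, $R$ induces a
uniformly random form on the quotient of dimension $r-i$. So
$\theta(R)X'^a$ has conditional mean $q^{ia}(X/q^i)^{-a}$, as required.

If $R$ is binary symmetric of rank $s$, diagonalizing it as a Hermitian
matrix over $\FF_4$ gives
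$\sum_{v\in\FF_4^r}(-1)^{\bar v^TRv}=(-2)^s4^{r-s}=(-1)^sXX'$. Averaging over
the diagonal of $R$ kills the terms $v\ne0$. Hence $\EE((-1)^sX')=X^{-1}$.

In (iii), the number of matrices of rank $s$ is~\cite{CH}
\[
\gauss{r}{s}_{Q^2}Q^{s(s-1)/2}\prod_{a=1}^s\bigl(Q^a+(-1)^a\bigr)
=\gauss{r}{s}_q(-X)_s.
\]
Since $\gauss{r}{s}_q(q^{r-s})_i=(X)_i\gauss{r-i}{s}_q$, the sum of $(X')_i$
over all $R$ is $(X)_i(-X)^{r-i}$ by (\ref{eq:Newton}). Divide by the same
sum for $i=0$.
\end{proof}

\subsection{Counting method}\label{sub:method}

Let $\cO$ be a complete discrete valuation ring of characteristic $p$, with
finite residue field, uniformizer $u$ and involution $a\mapsto\bar a$. Let
$V$ be a finite $\cO$-module of shape $c$. Suppose that $V$ has a
nondegenerate symmetric $\FF_p$-valued inner product with
$av\cdot v'=v\cdot\bar av'$. We wish to count its self-dual submodules. In the
{\em doubly even case}, $\cO=\FF_2[[1+x]]$ with $\bar x=x^{-1}$, and $V$ also
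carries an $x$-invariant function $\wt$ with values modulo $4$ such that
$\wt(v+v')=\wt(v)+\wt(v')+2\,v\cdot v'$. We then count only the submodules on
which $\wt$ vanishes.

Let $\omega$ be a primitive complex $p$-th root of unity, and let $B^*$
denote the conjugate transpose of $B$. A {\em form of rank $r$} is a pair
$(A,F)$, consisting of a matrix and a function on $V^r$, given by
\[
A=\diag(\alpha)+B+B^*,\qquad
F(v)=\sqrt{-1}^{\,\sum_i\alpha_i\wt(v_i)}\,\omega^{Bv\cdot v}.
\]
Here $B$ is an $r\times r$ matrix over $\cO$, and
$\alpha\in(\mathbb Z/4)^r$ in the doubly even case, while $\alpha=0$
otherwise. We have $F(v+v')=F(v)F(v')\omega^{Av\cdot v'}$. The forms make up
a compact abelian group $\Phi_0(r)$. For an $r\times s$ matrix $M$ over
$\cO$, the map $(A,F)\mapsto(M^*AM,F\circ M)$ is a continuous homomorphism
$\Phi_0(r)\to\Phi_0(s)$. For the terms in $\alpha$, this follows by expanding
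the weight of a sum when the entries of $M$ are polynomials in $x$, and then
by continuity.

Let $\Phi_j(r)$ be the subgroup where $A\equiv0\pmod{u^j}$. The {\em residue}
of a form in $\Phi_j(r)$ is $R=u^{-j}A\bmod u$, and its normalized Gauss sum
is
\[
\Gamma_j(F)=\bigl(|V|\cdot|\ker u^j|\bigr)^{-r/2}\sum_{v\in V^r}F(v),
\]
where the kernel is taken in $V$. Let $Z_j(r)$ be the mean of $\Gamma_j$ over
$\Phi_j(r)$ for Haar measure. For nonsingular $R$, let $\theta_j(R)$ be its
mean over the forms with residue $R$. For singular $R$, let $\theta_j(R)$ be
the value at $R$ modulo its radical.

\begin{lem}\label{lem:rec}
The number of submodules to be counted is $\lim_{r\to\infty}Z_0(r)$, and
\begin{equation}\label{eq:rec}
Z_j(r)=\EE\bigl(\theta_j(R)\,|\cO/u\cO|^{c_jr'/2}\,Z_{j+1}(r')\bigr),
\end{equation}
where $R$ is uniform among the residues of $\Phi_j(r)$ and $r'$ is its
corank.
\end{lem}
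\begin{proof}
By orthogonality of characters, $|V|^{r/2}Z_0(r)$ counts the $r$-tuples which
generate a self-orthogonal submodule, doubly even in the doubly even case. A
given submodule $C$ is generated by $(1+o(1))|C|^r$ tuples. This proves the
first assertion.

Condition on $R$. After a change of basis, $R=\diag(R_1,0)$ with $R_1$
nonsingular. The form is determined by its restrictions $F_1$ and $F_2$ to
the two groups of variables and by the block $A_{12}$. These three are
independent. Moreover $F_1$ is uniform among the forms with residue $R_1$,
$F_2$ is uniform in $\Phi_{j+1}(r')$, and $u^{j+1}$ divides $A_{12}$. The
substitution $v_1\mapsto v_1-A_{11}^{-1}A_{12}v_2$ is integral. It turns $F$
into $F_1(v_1)\,(F_2F_3)(v_2)$, where $F_3\in\Phi_{j+1}(r')$ depends only on
$F_1$ and $A_{12}$. So $F_2F_3$ is uniform in $\Phi_{j+1}(r')$ and
independent of $F_1$. Since $|\ker u^{j+1}|/|\ker u^j|=|\cO/u\cO|^{c_j}$, we
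obtain (\ref{eq:rec}).
\end{proof}

Two standard facts on Gauss sums will be used, with orthogonality taken for
the pairing $Av\cdot v'$. If $F=1$ on a subgroup $Y$, then
$\sum F=|Y|\sum_{Y^\perp/Y}F$. If $R$ is nonsingular and $F=1$ on the radical
$(\ker u^j)^r$, then $|\Gamma_j(F)|=1$.

\begin{lem}\label{lem:unitary}
If the involution is nontrivial on the residue field $\FF_{Q^2}$, then $V$
has $\sU(c;Q)$ self-dual submodules.
\end{lem}
\begin{proof}
Here $\cO=\FF_{Q^2}[[u]]$, we may take $\bar u=u$, and the residues are all
Hermitian matrices. Choose $\beta$ with $\beta+\bar\beta=1$. Then
$E=B-\beta A$ satisfies $E=\beta E-(\beta E)^*$, so that
$F(v)=\omega^{\beta Av\cdot v}$. Hence $F=1$ on the radical, and $Z_j=1$ for
large $j$.

Let $R$ be nonsingular of size $s$, and put $e_j=c_j+c_{j+1}+\cdots$. The sum
of $F$ over $(V/\ker u^j)^s$ has absolute value $Q^{se_j}$. It is rational,
because every element of $\FF_p^\times$ is a norm from $\FF_{Q^2}$. It is $1$
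modulo $Q+1$, because the $Q+1$ scalars of norm $1$ preserve $F$ and act
freely on nonzero vectors. Thus $\theta_j(R)=(-1)^{se_j}$.

With $Z'_j(r)=(-1)^{re_j}Z_j(r)$ and $q=-Q$, equation (\ref{eq:rec}) becomes
$Z'_j(r)=\EE(X'^{c_j}Z'_{j+1}(r'))$. Apply Lemmas~\ref{lem:moment}(iii)
and~\ref{lem:chain}, letting $r\to\infty$ through even values.
\end{proof}

\section{Enumeration of self-dual codes of length $n$}

\subsection{A mass formula for every automorphism}

Fix an even length $n$ and $t\ge0$ disjoint $4$-sets of coordinates. Let $D$
be the code they generate, and let $G_t=S_{n-4t}\times(S_4\wr S_t)$ be the
group which permutes them. Then $D^\perp/D$ is the orthogonal sum of
$\FF_2^{n-4t}$ and $t$ symplectic planes, one for each $4$-set. On each plane
$S_4$ acts through $S_3$.

We attach a type $\nu$ to $\pi\in G_t$. Let $\nu^0$ be its cycle type on the
$n-4t$ remaining coordinates. If $\pi$ permutes $m$ of the $4$-sets
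cyclically, then $\pi^m$ acts on their planes with some order
$i\in\{1,2,3\}$, and we make $m$ a part of $\nu^i$. The three orders occur in
$S_3$ with frequencies $1/6$, $1/2$ and $1/3$. Hence $w(\nu)$ is the
proportion of elements of $G_t$ of type $\nu$.

Let $x$ act as $\pi$. Then $D^\perp/D$ is a direct sum of cyclic
$\FF_2[x]$-modules, with the following annihilators: a part $m$ of
$\nu^0,\nu^1,\nu^2,\nu^3$ contributes, respectively,
\[
x^m+1,\qquad x^m+1\ \text{(twice)},\qquad x^{2m}+1,\qquad x^{2m}+x^m+1.
\]
For irreducible $f$, let $c_j(f)$ be the number of polynomials in this list
which are divisible by $f^{j+1}$, and let $f^*$ be the reciprocal of $f$.

The factor $x+1$ needs more data. Write $c_j=c_j(x+1)$, and let $m_{(2)}$ be
the largest power of $2$ dividing $m$. Let $a_j$ be the number of parts $m$
of $\nu^0$ with $m_{(2)}=j$, and $b_j$ the number of parts $m$ of $\nu^2$
with $2m_{(2)}=j$. Let $\mu$ be the least $j$ with $a_j>0$, or $\mu=\infty$
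if $\nu^0$ is empty. For odd $j$ put
\[
d_j=\begin{cases}
1&\text{if $c_j$ is odd},\\
2&\text{if $c_j$ is even, $j=\mu-1$ and $a_\mu$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
For even $j\ge2$ put $d_j=1$ if at least one of the following holds:
\begin{equation}\label{eq:four}
c_j\text{ is odd};\qquad b_j>0;\qquad j>\mu\text{ and }a_j>0;\qquad
j=\mu-2\text{ and }a_\mu\text{ is odd}.
\end{equation}
If none holds, put $d_j=2$ when $j=2$, $\mu=1$ and $a_4$ is odd, and $d_j=0$
otherwise. For $d_0\in\{0,1\}$ define
\begin{align*}
k_j&=\tfrac12(c_j-d_{j+1})-\lfloor d_j/2\rfloor-[j+1=\mu],&
\lambda_j&=2^{d_j}&&(j\text{ even}),\\
k_j&=\tfrac12(c_j+d_j)-\lceil d_{j+1}/2\rceil-[j+1=\mu],&
\lambda_j&=2&&(j\text{ odd}),
\end{align*}
and consider the number
\begin{equation}\label{eq:N}
\sS(k,\lambda;2)
\prod_{f=f^*\ne x+1}\sU\bigl(c(f);2^{(\deg f)/2}\bigr)
\prod_{\{f,f^*\},\ f\ne f^*}\sL\bigl(c(f);2^{\deg f}\bigr),
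\end{equation}
where $f$ runs over the irreducible factors of the listed polynomials. Let
$N(\nu)$ be its value for $d_0=1$. Let $N_\II(\nu)$ be its value for $d_0=0$
if $c_0$ is even, and let $N_\II(\nu)=0$ if $c_0$ is odd.

\begin{thm}\label{thm:fix}
An element of $G_t$ of type $\nu$ fixes exactly $N(\nu)$ self-dual codes
containing $D$. If $8\mid n$, exactly $N_\II(\nu)$ of these are doubly even.
\end{thm}

We first check that the formula makes sense.

\begin{lem}\label{lem:shape}
The sequence $k$ is a shape.
\end{lem}
\begin{proof}
We have $c_j=c_{j+1}$ for even $j\ge2$. Since $a_1$ is even, $c_0-c_1$ is
even, and it is at least $2$ if $\mu=1$. Also $d_j\equiv c_j\pmod2$ for odd
$j$. So the $k_j$ are integers, and they vanish for large $j$.

Let $i\ge2$ be even. Then $c_{i-1}-c_i-a_i-b_i$ is even and nonnegative, and
\begin{align*}
k_{i-2}-k_{i-1}&\ge\lceil d_i/2\rceil+[i=\mu]-d_{i-1}
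-\lfloor d_{i-2}/2\rfloor,\\
k_{i-1}-k_i&=\Delta/2-[d_i=1]-[i=\mu],
\end{align*}
where $\Delta=c_{i-1}-c_i+d_{i-1}+d_{i+1}$ is even.

Consider the first line. If $d_{i-2}=2$, then $i=4$, $d_3=0$ and $d_4=1$. If
$d_{i-1}=1$, then one of $c_i,a_i,b_i$ is odd, so $d_i=1$ or $i=\mu$. If
$d_{i-1}=2$, then $i=\mu$ and one of $c_i,b_i$ is odd, so $d_i=1$. The right
side is thus always nonnegative.

In the second line, $i=\mu$ implies $\Delta>0$, and so does each condition
in (\ref{eq:four}). If both $i=\mu$ and $d_i=1$, then $a_i+d_{i-1}\ge2$ and
$b_i+d_{i+1}\ge1$, so $\Delta\ge4$.
\end{proof}

\subsection{The factor $x+1$}

Let $V$ be the $(x+1)$-primary part of $D^\perp/D$. We apply
Subsection~\ref{sub:method} with $u=1+x$, $\cO=\FF_2[[u]]$ and
$\bar x=x^{-1}$. Put $y=u\bar u=x+x^{-1}$, so that
$\cO=\FF_2[[y]]\oplus x\FF_2[[y]]$. For $z\in\cO$ define $\zeta(z)$ and
$\eta_i(z)$ in $\FF_2$ by
\[
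\zeta(z)=z\bmod u,\qquad z+\bar z=\sum_{i\ge0}\eta_i(z)y^{i+1},
\]
and put $\eta_i=0$ for $i<0$. The traces $z+\bar z$ make up $y\FF_2[[y]]$,
and modulo traces
\begin{equation}\label{eq:z}
z\equiv\zeta(z)+\eta_0(z)+\sum_{i\ge0}\eta_i(z)\,xy^i.
\end{equation}

It follows that the residues of $\Phi_j(r)$ are the alternating matrices for
odd $j$, and the symmetric matrices for even $j\ge2$. For $j=0$ they are the
symmetric matrices in the doubly even case, and the alternating matrices
otherwise. If $j\ge1$, then $\alpha$ is even and can be absorbed in the
diagonal of $B$. So $\Phi_j(r)$ is then the same group in both cases, and we
take $\alpha=0$.

\begin{lem}\label{lem:theta}
Let $j\ge1$ and let $R$ have rank $s$. Then
$\theta_j(R)=2^{-s[j\ge\mu]}\theta'_j(R)$, where
\[
\theta'_j(R)=\begin{cases}
2^{-sd_j/2}&\text{if $j$ is odd},\\
1&\text{if $j$ is even and $d_j=0$},\\
[R\text{ is alternating}]&\text{if $j$ is even and $d_j=1$},\\
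(-1)^s&\text{if $j$ is even and $d_j=2$}.
\end{cases}
\]
Moreover, $Z_j(r)=2^{-r[j\ge\mu]}$ for all large $j$.
\end{lem}
\begin{proof}
{\em Step 1: the blocks of $V$.}
The module $V$ is an orthogonal sum of blocks, one for each part $m$ of
$\nu^0$, $\nu^1$ and $\nu^2$. The sum $\Gamma_j$ is the product of the
normalized Gauss sums of the blocks.

A block from $\nu^1$ is the sum of two self-orthogonal cyclic submodules. The
exponent in $F$ is bilinear in the two components, so this block has Gauss
sum $1$. It does not affect the parity of any $c_j$.

Every other block is $\cO/u^\ell\cO=\FF_2[x]/(x^\ell+1)$, with an inner
product $\tau(v\bar v')$. For a part of $\nu^0$ we have $\ell=m_{(2)}$, and
$\tau$ takes the coefficient of $1$. For a part of $\nu^2$ we have
$\ell=2m_{(2)}$, and $\tau$ takes the coefficient of $x^{\ell/2}$. Indeed,
$\pi$ permutes a basis of the corresponding summand of $D^\perp/D$
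cyclically, and the block consists of the vectors of period $\ell$, in which
the period is repeated an odd number of times. Put $\epsilon=\tau(1)$, which
is $1$ for $\nu^0$ and $0$ for $\nu^2$.

The functional $\tau$ vanishes on traces. If $\ell=1$, then $\tau=\zeta$. If
$\ell\ge2$, then $y^{\ell/2}=0$ in the block. If $\ell\ge4$, then
$xy^{\ell/2-1}$ is the sum of all even powers of $x$, while $xy^{\ell/2-2}$
involves only odd powers. Hence (\ref{eq:z}) gives, for $\ell\ge2$,
\begin{equation}\label{eq:tau}
\tau=\epsilon\zeta+\eta_{\ell/2-1}+\epsilon[\ell=4]\,\eta_{\ell/2-2}
+(\text{terms $\eta_i$ with $i<\ell/2-2$}).
\end{equation}

{\em Step 2: invariants of the form.}
Take a form in $\Phi_j(s)$ with nonsingular residue $R$, and put
$e=\lceil j/2\rceil$. For $v\in\cO^s$, write $\zeta(v)$ and $\eta_i(v)$ for
the values of $\zeta$ and $\eta_i$ at $v^*Bv$. Since $u^j$ divides $v^*Av$,
we have $\eta_i(v)=0$ for $i<e-1$. The function $\zeta(v)$ is a linear form
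in $v\bmod u$, and
\[
\eta_i(uv)=\eta_{i-1}(v),\qquad
\eta_i(v+v')=\eta_i(v)+\eta_i(v')+\eta_i(v^*Av').
\]
If $j$ is odd, it follows that $\eta=\eta_{e-1}$ is a quadratic form on
$\FF_2^s$ with polar form $R$. If $j$ is even, then
\begin{equation}\label{eq:even}
\eta_{e-1}(v)=R(v,v),\qquad
\eta_e(v+uv')=\eta_e(v)+R(v',v')+R(v,v').
\end{equation}
In this case let $\chi\in\FF_2^s$ be the vector with $R(\chi,v)=R(v,v)$ for
all $v$. By (\ref{eq:even}), $\eta_e(\chi)$ does not depend on the lift of
$\chi$. We have $\chi=0$ exactly when $R$ is alternating. Also
$R(\chi,\chi)=s\bmod2$, since $R$ is alternating or congruent to the
identity.

{\em Step 3: the Gauss sum of a block.}
On a block, $F=(-1)^g$ with $g(v)=\tau(v^*Bv)$. If $\ell\le j$, then by
(\ref{eq:tau})
\begin{equation}\label{eq:short}
g(v)=\epsilon\zeta(v)+[\ell=j]R(v,v).
\end{equation}
The Gauss sum is $1$ if this linear form is zero, and is $0$ otherwise.

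Let $\ell>j$ and put $a=\ell/2-e+1$, so that $1\le a\le\ell-j$. By
(\ref{eq:tau}), $g$ vanishes on $u^a\cO^s$. This subgroup contains the
radical, and its orthogonal complement is $u^{\ell-j-a}\cO^s$. So the Gauss
sum is the sign of the sum of $F$ over $u^{\ell-j-a}\cO^s/u^a\cO^s$.

For odd $j$ we have $\ell-j-a=a-1$ and
$g(u^{a-1}v)=\eta(v)+\epsilon[\ell=j+1]\zeta(v)$. The sign is therefore
\begin{equation}\label{eq:odd}
\sigma\bigl(\eta+\epsilon[\ell=j+1]\zeta\bigr),
\qquad\text{where }\sigma=(-1)^{\mathrm{Arf}}.
\end{equation}
For even $j$ we have $\ell-j-a=a-2$ and
\[
g(u^{a-2}v)=\eta_e(v)+\epsilon[\ell=4]R(v,v)+\epsilon[\ell=j+2]\zeta(v).
\]
When we sum over $v$ modulo $u^2$, equation (\ref{eq:even}) cancels all terms
with $v\not\equiv\chi\pmod u$. The sign is therefore
\begin{equation}\label{eq:evensign}
(-1)^{\eta_e(\chi)+\epsilon[\ell=4]s+\epsilon[\ell=j+2]\zeta(\chi)}.
\end{equation}

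{\em Step 4: averaging.}
Given $R$, the distribution of $B$ is unchanged by adding $\diag(\xi)$ or
$uy^{\lfloor j/2\rfloor}\diag(\xi)$, where $\xi\in\FF_2^s$. The first
operation adds an arbitrary linear form to $\zeta$ and fixes all $\eta_i$.
The second adds an arbitrary linear form to $\eta_{\lfloor j/2\rfloor}$ and
fixes $\zeta$. Thus $(\zeta,\eta)$ is uniformly distributed for odd $j$, and
so is $(\zeta,\eta_e(\chi))$ for even $j$ if $\chi\ne0$.

Let $j$ be odd. The mean of $\sigma$ over the quadratic forms with polar form
$R$ is $2^{-s/2}$. If $j\ge\mu$, then (\ref{eq:short}) requires $\zeta=0$,
which has probability $2^{-s}$, and the signs (\ref{eq:odd}) then have
product $\sigma(\eta)^{c_j}$. If $j<\mu$, there is no requirement, and the
product is $\sigma(\eta)^{c_j-a_{j+1}}\sigma(\eta+\zeta)^{a_{j+1}}$. Here
$\eta$ and $\eta+\zeta$ are independent, and exactly $d_j$ of the two
exponents are odd. In both cases we get the stated value.

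Let $j$ be even. By (\ref{eq:short}), a nonzero Gauss sum requires
\[
\zeta=0\ \text{ if }j>\mu,\qquad
\zeta=R(\chi,\cdot)\ \text{ if }a_j>0,\qquad
\chi=0\ \text{ if }b_j>0.
\]
The signs (\ref{eq:evensign}) have product
$(-1)^{c_j\eta_e(\chi)+a_{j+2}\zeta(\chi)+[j=2]a_4s}$. If $\chi=0$, then $s$
is even and the mean is $2^{-s[j\ge\mu]}$. Suppose that $\chi\ne0$. The second
and third conditions in (\ref{eq:four}) make the requirements impossible, and
the first and fourth make the sign average to zero. If none of the four
holds, the requirements have probability $2^{-s[j\ge\mu]}$ and the sign is
constant, as follows.
\begin{itemize}
\item If $j<\mu$, then $a_{j+2}$ is even and the sign is $1$.
\item If $j=\mu$, then $\zeta(\chi)=s\bmod 2$, and $a_{j+2}=0$ unless $j=2$.
The sign is $1$.
\item If $j>\mu$, then $\zeta=0$ and the sign is $(-1)^{[j=2]a_4s}$.
\end{itemize}
This proves the formula for $\theta_j$.

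Finally, if $j$ exceeds every $\ell$, then $g=\epsilon\zeta$ for every form
in $\Phi_j(r)$, and $\zeta$ is uniform. This gives the value of $Z_j(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Decompose $D^\perp/D$ into its primary parts $V_f$. The part $V_f$ is dual to
$V_{f^*}$ and orthogonal to all the others. Hence an invariant self-dual code
amounts to a choice of an arbitrary submodule of $V_f$ for each pair
$f\ne f^*$, and of a self-dual submodule of $V_f$ for each $f=f^*$. By
Birkhoff's formula and Lemma~\ref{lem:unitary}, the choices for $f\ne x+1$
are counted by the two products in (\ref{eq:N}). We may assume that these
products are nonzero. The sum $C'$ of the submodules so chosen is always
doubly even, since $\wt/2$ is an invariant linear form on $C'=(x+1)C'$. It
remains to count in $V=V_{x+1}$.

We first settle existence. There is always a self-dual submodule of $V$. Take
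one of the two cyclic summands in each block from $\nu^1$, take the multiples
of $u^{\ell/2}$ in each other block with $\ell\ge2$, and pair off the $a_1$
remaining blocks.

Let $8\mid n$. The doubly even self-dual codes fall into two families, and
two codes lie in the same family when their intersection has even codimension
in each. A transposition gives codimension $1$. So an odd permutation
exchanges the families and fixes no such code. Note that $\pi$ is odd exactly
when $c_0=l(\nu^0)+2l(\nu^1)+l(\nu^2)$ is odd. Suppose that $\pi$ is even,
and let $E$ be the doubly even code generated by the preimage of $C'$ and the
all-ones vector. Put $m=n/2-\dim E$. If $m=0$, then $E$ is self-dual and
fixed. Otherwise each family has $\prod_{i=1}^{m-1}(2^i+1)$ members
containing $E$ (see~\cite{MST,Taylor}). This number is odd, and $\pi$ has
$2$-power order on $E^\perp/E$. So $\pi$ fixes one of them, and $V$ has a
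doubly even self-dual submodule. (For $t=0$ this criterion is a special case
of~\cite{GN}.)

Thus we may assume that $V$ has a submodule $C$ of the kind being counted. A
form in $\Phi_0(s)$ with nonsingular residue is $1$ on $C^s$, and $C^s$ is its
own orthogonal complement. Hence $\theta_0=1$.

Put $X=2^r$ and $Z'_j=X^{[j\ge\mu]}Z_j$. Then $Z'_j=1$ for large $j$. By
(\ref{eq:rec}) and Lemma~\ref{lem:theta},
\[
Z'_j=M_j\bigl(X^{c_j/2-[j+1=\mu]}Z'_{j+1}\bigr),
\]
where $(M_j\varphi)(r)=\EE(\theta'_j(R)\varphi(r'))$ and $\theta'_0=1$. A
random symmetric matrix is alternating with probability $X^{-1}$. So
Lemma~\ref{lem:moment} gives $M_0=\cT_{\lambda_0}$ and
\[
M_j=\begin{cases}
X^{-d_j/2}\,\cT_{\lambda_j}\,X^{d_j/2}&\text{for odd }j,\\
X^{-\lceil d_j/2\rceil}\,\cT_{\lambda_j}\,X^{-\lfloor d_j/2\rfloor}
&\text{for even }j\ge2,
\end{cases}
\]
whenever the argument of $\cT_{\lambda_j}$ is a polynomial. On composing these
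maps, the power of $X$ between $\cT_{\lambda_j}$ and $\cT_{\lambda_{j+1}}$ is
$X^{k_j}$. By Lemmas~\ref{lem:shape} and~\ref{lem:chain}, all the arguments
are polynomials and $Z_0(r)\to\sS(k,\lambda;2)$. Lemma~\ref{lem:rec}
completes the proof.
\end{proof}

\subsection{Codes without words of weight $4$}

Call a codeword of weight $4$ a {\em tetrad}. For a self-dual code $C$, let
$K_t(C)$ be the rational vector space spanned by the formal exterior products
$T_1\wedge\cdots\wedge T_t$ of pairwise disjoint tetrads of $C$, with
$K_0(C)=\QQ$. The simplicial boundary makes these spaces into a complex
$K(C)$, on which $\Aut(C)$ acts.

\begin{lem}\label{lem:tetrad}
The sum $\sum_t(-1)^t\dim K_t(C)^{\Aut(C)}$ is $1$ if $C$ has no tetrad, and
is $0$ otherwise.
\end{lem}
\begin{proof}
The first case is clear. Every codeword meets a tetrad $T$ evenly, so a
double transposition on $T$ changes it by $0$ or $T$. These double
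transpositions therefore generate a normal subgroup $H$ of $\Aut(C)$. Join
two tetrads if they meet. Different components of this graph have disjoint
supports. So $H$ is a direct product, and $K(C)$ is a tensor product, over
the components.

Consider one component. Adjacent tetrads $T,T'$ are exchanged by a double
transposition on $T+T'$. Hence the invariants of degree $1$ are spanned by
the formal sum of all the tetrads, whose boundary is nonzero.

Now let $T,T'$ be disjoint, and let $T=T_0,T_1,\ldots,T_a=T'$ be a shortest
path. If $a\ge3$, the tetrad $T_1+T_2$ meets both $T_0$ and $T_3$, which
shortens the path. So $a=2$, and the disjoint tetrads $T_1$ and $T+T'+T_1$
each have two points in $T$ and two in $T'$. A product of double
transpositions on them exchanges $T$ and $T'$ and fixes all other
coordinates. Thus each basis element of degree at least $2$ is sent to its
negative by an element of $H$. There are no invariants in these degrees.

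The $H$-invariants of each component therefore form an exact complex. So
$K(C)^H$ is exact, and so is its subcomplex of $\Aut(C)/H$-invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Burnside's lemma and Theorem~\ref{thm:fix} with $t=0$ show that $h(n)$ is the
number of classes.

Consider the $S_n$-module $\bigoplus_CK_t(C)$, where $C$ runs over all
self-dual codes of length $n$. It is induced from the permutation module of
$G_t$ on the codes containing $D$, twisted by the sign of the action on the
$t$ given $4$-sets. Computing the dimension of its invariants in two ways, we
get
\[
\sum_{[C]}\dim K_t(C)^{\Aut(C)}
=\sum_{t(\nu)=t}(-1)^{t+l(\nu^1)+l(\nu^2)+l(\nu^3)}w(\nu)N(\nu),
\]
where $[C]$ runs over the classes. By Lemma~\ref{lem:tetrad}, $h^*(n)$ is the
number of classes without tetrads. The same arguments for doubly even codes
prove (ii).

A self-dual code of minimum weight $2$ is equivalent to $\{00,11\}\oplus C'$,
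where the class of $C'$ is uniquely determined. It has no tetrad exactly when
$C'$ has no word of weight $2$ or $4$. So if $h_6(n)$ counts the classes with
no word of weight $2$ or $4$, then $h^*(n)=h_6(n)+h_6(n-2)$ and $h_6(0)=1$.
This proves (i).

There are $e^{O(\sqrt n)}$ types of length $n$. In each of $\sL$, $\sU$ and
$\sS$, the $j$-th factor of a term involves only $m_j$ and $m_{j+1}$. So each
sum is obtained by multiplying $O(n)$ matrices of order $O(n)$, whose entries
have $n^{O(1)}$ digits. Hence (\ref{eq:N}) can be evaluated in polynomial
time, and (iii) follows.
\end{proof}

\section{Some consequences}\label{sec:further}

Counting the pairs $(C,\pi)$ with $\pi\in\Aut(C)$ gives, for every partition
$\kappa$ of $n$,
\[
\sum_{[C]}
\frac{\#\{\pi\in\Aut(C)\mid\pi\text{ has cycle type }\kappa\}}{\#\Aut(C)}
=\frac{N(\kappa)}{z(\kappa)},
\]
where $N(\kappa)=N(\kappa,\emptyset,\emptyset,\emptyset)$. A classification
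can thus be tested against one mass formula for each cycle type. For
$\kappa=1^n$ we have $k=(n/2-1,0,\ldots)$, and the $q$-binomial theorem gives
the classical values $N=\prod_{i=1}^{n/2-1}(2^i+1)$ and
$N_\II=\prod_{i=0}^{n/2-2}(2^i+1)$.

Table~\ref{tab:8} lists the cycle types of length $8$ with $N(\kappa)\ne0$.
Weighted by the class sizes, the columns $N$ and $N_\II$ add up to $2\cdot8!$
and $8!$. This recovers the two classes of length $8$, one of which is doubly
even. The exceptional clauses in the definition of $d_j$ can be tested at
lengths $12$ and $14$. The cycle types $(8,4)$, $(8,4,1,1)$ and $(8,4,2)$
give $N=3$, $3$ and $11$, as do direct counts from the known codes of these
lengths.

\begin{table}[th]
\caption{Fixed self-dual codes of length $8$}
\label{tab:8}
\begin{center}
{\small
\begin{tabular}{c|rcrr||c|rcrr}
\hline
$\kappa$&size&$k$&$N$&$N_\II$&$\kappa$&size&$k$&$N$&$N_\II$\\
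\hline
$1^8$&1&$(3)$&135&30&$4\,2\,1^2$&2520&$(1)$&3&2\\
$2\,1^6$&28&$(2)$&15&0&$4\,2^2$&1260&$(1)$&3&0\\
$2^21^4$&210&$(2)$&15&6&$4^2$&1260&$(1,1,1)$&11&6\\
$2^31^2$&420&$(1,1)$&7&0&$6\,1^2$&3360&$(0)$&1&0\\
$2^4$&105&$(2,1)$&39&14&$6\,2$&3360&$(1)$&3&2\\
$3^21^2$&1120&$(1)$&9&6&$7\,1$&5760&$(0)$&2&2\\
$3^22$&1120&$(0)$&3&0&$8$&5040&$(0)$&1&0\\
$4\,1^4$&420&$(1)$&3&0&&&&&\\
\hline
\end{tabular}
}
\end{center}
\end{table}

The self-dual additive codes of length $t$ over $\FF_4$, for the trace
Hermitian inner product, are the self-dual subspaces of a sum of $t$
symplectic planes. Their equivalence group is $S_3\wr S_t$.
Theorem~\ref{thm:fix} with $n=4t$ shows that the number of classes is
\[
\sum_{\nu^0=\emptyset,\ t(\nu)=t}w(\nu)N(\nu).
\]
This is also the number of graphs on $t$ vertices up to isomorphism and local
complementation. It was found by classification for $t\le12$ in~\cite{DP}.
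For $t=1,2,3$ the sum has the known values $1,2,3$.

We turn to ternary self-dual codes and Hermitian self-dual codes over
$\FF_4$, which were classified at lengths $24$ and $20$ in~\cite{HM3}
and~\cite{HM4}. Let $\pi$ be a monomial matrix of order $n$ over $\FF_q$,
where $q=3$ or $4$. To a cycle of $\pi$ of length $m$, whose entries have
product $\gamma$, attach the polynomial $x^m-\gamma$. Define $c(f)$ from this
list as before. Let $f^*$ be the monic reciprocal of $f$, with conjugated
coefficients if $q=4$.

For $q=3$ and $f=x\pm1$, write each cycle length as $m=\ell m'$, where $\ell$
is a power of $3$ and $3\nmid m'$. Let $W_j$ be the diagonal quadratic space
over $\FF_3$ with one entry $(-1)^{(\ell-1)/2}m'$ for each cycle whose
polynomial is divisible by $f^{j+1}$. Let $k_j$ be its Witt index, and put
$d_j=\dim W_j-2k_j$. Let $\lambda_j=3^{d_j}$ for even $j$ and $\lambda_j=3$
for odd $j$.

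\begin{thm}\label{thm:34}
The number $N(\pi)$ of self-dual codes fixed by $\pi$ is the product of the
following factors:
\begin{itemize}
\item $\sL(c(f);q^{\deg f})$ for each pair $f\ne f^*$;
\item $[d_0=0]\,\sS(k,\lambda;3)$ for each of $f=x\pm1$, if $q=3$;
\item $\sU(c(f);q^{(\deg f)/2})$ for every other $f=f^*$.
\end{itemize}
The number of monomial equivalence classes is the mean of $N(\pi)$ over the
monomial group, and it can be computed in $e^{O(\sqrt n)}$ bit operations.
\end{thm}
\begin{proof}
Use the primary decomposition as before, taking the trace of the Hermitian
product if $q=4$. Birkhoff's formula and Lemma~\ref{lem:unitary} leave only
the case $q=3$, $f=x-\delta$, $\delta=\pm1$.

Take $u=x-x^{-1}$, so that $\bar u=-u$. The residues are the symmetric
matrices for even $j$ and the alternating matrices for odd $j$. Since
$F(v)=\omega^{-Av\cdot v}$, we have $Z_j=1$ for large $j$. Each cycle whose
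polynomial is divisible by $f$ gives an orthogonal summand
$\cO v\cong\cO/u^\ell\cO$. Here $x^\ell v=\delta v$, and
$v,xv,\ldots,x^{\ell-1}v$ have disjoint supports of size $m'$. As
$u^{\ell-1}=x^{1-\ell}+x^{3-\ell}+\cdots+x^{\ell-1}$, we get
$u^{\ell-1}v\cdot v=m'$.

Let $R$ be nonsingular. The normalized Gauss sum of this summand is $1$ if
$\ell\le j$. If $\ell>j$, reduce it by the multiples of
$u^{\lceil(\ell-j)/2\rceil}$, on which $F=1$. For odd $j$ the result is $1$.
For even $j$ it is the normalized Gauss sum of the quadratic form
$-(-1)^{(\ell-1-j)/2}m'R$. Thus $\theta_j=1$ for odd $j$. For even $j$,
$\theta_j(R)$ is the normalized Gauss sum of $\pm R\otimes W_j$, with a sign
depending only on $j$, and we may replace $W_j$ by its anisotropic kernel
$W$.

For an arbitrary symmetric $r\times r$ matrix $R$, the sum of
$\omega^{\pm(R\otimes W)(v)}$ over $v\in W^r$ is therefore
$\theta_j(R)(XX')^{d_j/2}$. Its mean is $1$, because averaging over the
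diagonal of $R$ leaves only $v=0$. So Lemma~\ref{lem:moment}(ii) applies with
$a=d_j/2$. The averaging in (\ref{eq:rec}) acts as
$X^{-d_j/2}\cT_{\lambda_j}X^{-d_j/2}$ for even $j$, and as $\cT_3$ for odd
$j$. Since $W_j=W_{j+1}$ for odd $j$, we obtain
\[
Z_0=X^{-d_0/2}\,\cT_{\lambda_0}X^{k_0}\,\cT_{\lambda_1}X^{k_1}\cdots.
\]
The sequence $k$ is a shape because $W_{j+1}\subset W_j$.
Lemmas~\ref{lem:chain} and~\ref{lem:rec} now give the stated factor. The last
assertion follows from Burnside's lemma, since the conjugacy classes of the
monomial group are indexed by $(q-1)$-tuples of partitions of total size $n$.
\end{proof}

Finally, consider the first binary lengths which have not been classified.
The number of inequivalent self-dual codes of length $42$ is a sum of $53174$
terms, one for each partition of $42$. For doubly even codes of length $48$
there are at most $147273$ terms. All values given in this paper were
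calculated by hand, and we have not evaluated these two sums.

\end{document}
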